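\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
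\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\h}{\mathrm h}
\newcommand{\ot}{\otimes}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\QX}{Q^{\varepsilon}_X}
\newcommand{\QV}{Q^{\varepsilon}_{V_1}}
\newcommand{\OX}{[\cO^{\vir}_{\QX}]}
\newcommand{\OLG}{[\cO^{\vir}_{LGQ',\,dw_{LGQ'}}]}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Comparison of virtual structure sheaves]{Comparison of virtual structure sheaves by a single $2$-periodic complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{OS}, Oh and Sreedhar showed that the virtual structure sheaf of the moduli space of $\varepsilon$-stable quasimaps to a complete intersection equals, up to a sign and a determinant, the cosection localized virtual structure sheaf of the moduli space of $LG$-quasimaps.

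We give a short proof of their theorem. The chain rule on an affine bundle over the universal curve yields one global Koszul $2$-periodic complex, whose cohomology computes both classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chang and Li \cite{CL} showed that the Gromov--Witten invariants of the quintic can be computed from stable maps to $\mathbb P^4$ with $p$-fields. Kim and Oh \cite{KO} extended this to an equality of virtual classes for quasimaps to complete intersections in GIT quotients, and Oh and Sreedhar \cite[Theorem 4.6]{OS} lifted that equality to $K$-theory. In this note we give a simpler proof of the $K$-theoretic result, with integer coefficients and under the same hypotheses. The notation is fixed in Section \ref{sec:setup}.

\begin{customthm}{\ref{thm:main}}
The following identity holds in $G_0(\QX)$:
\[
\OX=(-1)^{\chi^{gen}(R\pi_*\cV_2^\vee)}\,
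\det R\pi_*(\cV_2\ot\omega_\fC)^\vee|_{\QX}\ot\OLG .
\]
\end{customthm}

Here is the idea. Let $f$ be the equation of the complete intersection $X$. On a smooth stack we construct vector bundles $B$, $Q$ and four sections
\[
\partial a\in B,\qquad f(a)\in Q,\qquad df(a)^\vee p\in B^\vee,\qquad -\partial^\vee p\in Q^\vee .
\]
Up to affine bundles, the first two cut out $\QX$, while the first and the last cut out $LGQ'$. The middle two restrict to the cosection of $LGQ'$. The chain rule $\partial f(a)=df(a)\,\partial a$ says exactly that the four sections define a Koszul $2$-periodic complex. Up to a shift and a determinant, this complex does not depend on which of $f(a)$ and $-\partial^\vee p$ is treated as an equation and which as a part of the cosection. Its cohomology therefore computes both sides of the theorem.

\subsection{Structure of the paper and relation to earlier work}

Section \ref{sec:K} attaches a class in $K$-theory to a $2$-periodic complex, as in \cite{Ch,OS}. Section \ref{sec:Koszul} proves four facts about the Koszul complexes of \cite{PV}. None of these four statements is new. Lemmas \ref{lem:exchange} and \ref{lem:cone} are versions of lemmas in \cite[\S2.2, \S2.3]{KO}, and Lemma \ref{lem:cancel} is an elementary case of Kn\"orrer periodicity \cite{Kn}. Theorem \ref{thm:KL} is \cite[Theorem 3.5]{OS}, whose analogues for cycles are in \cite{CLL,KO}. We prove it along the same outline, but Serre vanishing and one long exact sequence replace the functoriality theory of \cite[\S2]{OS}. Section \ref{sec:comparison} constructs the four sections and proves the theorem.

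The only earlier proof in $K$-theory that we know is that of \cite{OS}. Following \cite{KO}, it degenerates $LGQ'$, compares the normal cone of the family with the normal cone of its special fiber, and then deforms the obstruction bundle. For cycles there are further proofs in \cite{CML,CJW,Pi,OT}; see also \cite{KP}. For example, \cite{CJW} degenerates the target and applies torus localization.

The closest work is that of Oh and Thomas \cite{OT}, who prove a more general statement for cycles. The idea of exchanging an equation with a part of the cosection appears in \cite[\S3]{OT}, as a change of maximal isotropic subbundle in a square root Euler class. That argument assumes that the local Kuranishi model exists globally. The general case is treated in \cite[\S4]{OT} by an isotropic rational equivalence between cones.

The new point here is Construction \ref{constr}. It shows that for quasimaps a global model always exists once the space of $p$-fields is enlarged by an affine bundle. It uses Jouanolou's device \cite{J} on the universal curve. Resolutions to which $f$ lifts were already used in \cite[\S3.2]{KO}, but there the analogue of $df(a)$ is defined only on the moduli space and not on the ambient space; see \cite[Lemma 4.3]{OS}. Global Koszul factorizations were obtained by other means, for convex hybrid models, in \cite{CFGKS}.

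With the global model, the comparison becomes an isomorphism of complexes. We need no category of factorizations, derived geometry, square root Euler class or torus localization, and no family of moduli spaces. The only deformation is the ordinary deformation to the normal cone. No result of \cite{OS}, \cite{KO} or \cite{OT} is used.

\section{Localized classes in $K$-theory}\label{sec:K}

\subsection{Assumptions and notation}
Stacks are algebraic and, unless otherwise stated, of finite type over $\C$. We write $G_0(\cY)$ for the Grothendieck group of coherent sheaves on $\cY$. By d\'evissage, a coherent sheaf on $\cY$ supported on a closed substack $\cX$ has a class in $G_0(\cX)$, which is additive in exact sequences. The normal cone of $\cX$ in $\cY$ is $C_\cX\cY$.

Pullbacks of bundles and sections are usually left out of the notation. A vector bundle $F$ on $\cY$ has total space $|F|$ and tautological section $t$. The Gysin map $0^!_F\colon G_0(|F|)\to G_0(\cY)$ tensors with the Koszul resolution of the zero section and takes the alternating sum of the homology sheaves. It commutes with pushforward along projective morphisms of the base (see \cite[\S2]{Lee}), and it is a left inverse of the flat pullback to $|F|$.

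\subsection{The class $\h(L)$}

\begin{defn}
Let $L=[L_+\rightleftarrows L_-]$ be a $2$-periodic complex of coherent sheaves on $\cY$ whose cohomology sheaves $H_\pm(L)$ are supported on $\cX$. We put
\[
\h(L):=[H_+(L)]-[H_-(L)]\in G_0(\cX).
\]
\end{defn}

A short exact sequence of such complexes gives an exact hexagon of cohomology sheaves, so $\h$ is additive. It also commutes with flat pullback, since cohomology does.

\begin{lem}\label{lem:family}
Let $\widetilde\cY$ be flat over $\A^1=\Spec\C[\lambda]$, and let $\cX\times\A^1\subset\widetilde\cY$ be a closed substack over $\A^1$. Let $L$ be a $2$-periodic complex of vector bundles on $\widetilde\cY$ such that $H_\pm(L)$ are $\cO_{\cX\times\A^1}$-modules. Then $\h(L|_{\lambda=c})\in G_0(\cX)$ is independent of $c\in\C$.
\end{lem}

\begin{proof}
For a coherent sheaf $\cG$ on $\cX\times\A^1$ put $c^!\cG=[\coker(\lambda-c)]-[\ker(\lambda-c)]$, where $\lambda-c$ acts on $\cG$. The hexagon of $0\to L\xrightarrow{\lambda-c}L\to L|_{\lambda=c}\to0$ gives
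\[
\h(L|_{\lambda=c})=c^!H_+(L)-c^!H_-(L).
\]
Any $\cG$ extends to a coherent sheaf $\overline\cG$ on $\cX\times\mathbb P^1$ \cite[Corollaire 15.5]{LMB}. Then $c^!\cG$ is the pushforward to $\cX$ of $[\overline\cG]-[\overline\cG(-1)]$, which does not involve $c$.
\end{proof}

\section{Koszul complexes}\label{sec:Koszul}

\begin{defn}
Let $F$ be a vector bundle on $\cY$ with a cosection $\alpha\in H^0(F^\vee)$ and a section $\beta\in H^0(F)$ such that $\langle\alpha,\beta\rangle=0$. The \emph{Koszul $2$-periodic complex} $\{\alpha,\beta\}_F$ is $\Lambda^\bullet F^\vee$, graded by parity, with differential $\alpha\wedge{}+\iota_\beta$. We omit the subscript when $F$ is clear.
\end{defn}

For local sections $v$ of $F$ and $\xi$ of $F^\vee$, the operators $\iota_v$ and $\xi\wedge{}$ are null-homotopies of multiplication by $\langle\alpha,v\rangle$ and $\langle\xi,\beta\rangle$. Hence, for any coherent sheaf $\cG$, the cohomology sheaves of $\{\alpha,\beta\}\ot\cG$ are sheaves on the common zero locus $Z(\alpha,\beta)$. We always take $\h$ of such a complex in $G_0(Z(\alpha,\beta))$.

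\begin{lem}[Exchange]\label{lem:exchange}
Let $F=F_1\oplus F_2$, $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$. Then
\[
\h\{(\alpha_1,\beta_2),(\beta_1,\alpha_2)\}_{F_1\oplus F_2^\vee}
=(-1)^{\rk F_2}\det F_2\ot\h\{\alpha,\beta\}_{F}.
\]
\end{lem}

\begin{proof}
Consider the isomorphism
\[
\star\colon\Lambda^\bullet F_2^\vee\ot\det F_2\to\Lambda^\bullet F_2,\qquad
\xi_1\wedge\dots\wedge\xi_i\ot\nu\mapsto\iota_{\xi_1}\cdots\iota_{\xi_i}\nu .
\]
It carries $\xi\wedge{}$ to $\iota_\xi$ by definition. It carries $\iota_v$ to $v\wedge{}$, because $v\wedge\nu=0$ and the anticommutator of $v\wedge{}$ and $\iota_\xi$ is $\langle\xi,v\rangle$. So $\mathrm{id}_{\Lambda^\bullet F_1^\vee}\ot\star$ commutes with the two differentials. It shifts parity by $\rk F_2$.
\end{proof}

\begin{lem}[Cancellation]\label{lem:cancel}
Let $0\to K\to F\xrightarrow{\delta}P^\vee\to0$ be an exact sequence of vector bundles on $\cY$, and let $\beta\in H^0(K)$. Form $\{\delta^\vee p,\beta\}_F$ on $|P|$, where $p$ is the tautological section. Then $Z(\delta^\vee p,\beta)$ is the copy of $Z(\beta)\subset\cY$ in the zero section, and
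\[
\h\{\delta^\vee p,\beta\}_F=(-1)^{\rk P}\det P\ot\h\{0,\beta\}_K .
\]
\end{lem}

\begin{proof}
The first claim holds because $\delta^\vee$ makes $P$ a subbundle of $F^\vee$. We may therefore compute the cohomology after pushing forward along the affine map $|P|\to\cY$. The complex becomes $\Lambda^\bullet F^\vee\ot\Sym P^\vee$, and it contains
\[
(\Lambda^\bullet F^\vee\wedge\det P)\ot\Sym^0P^\vee\;\cong\;\Lambda^\bullet K^\vee\ot\det P .
\]
The operator $\delta^\vee p\wedge{}$ kills this subsheaf, and $\iota_\beta$ kills $P$. So it is a subcomplex, equal to $\{0,\beta\}_K\ot\det P$ with parity shifted by $\rk P$.

It remains to check that the inclusion is a quasi-isomorphism, which is a local question. Split the sequence and trivialize $P$. The whole complex is then the tensor product over $\cO_\cY$ of $\{0,\beta\}_K$ and the complexes $\cO_\cY[p_i]\xrightarrow{p_i}\cO_\cY[p_i]$, $1\le i\le\rk P$. Each of the latter is the direct sum of the constants in its target and a contractible complex.
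\end{proof}

\subsection{The tautological Koszul complex}

\begin{lem}\label{lem:cone}
Given $\{\alpha,\beta\}_F$ on $\cY$, let $M=Z(\beta)$ and $\sigma=\alpha|_M$, and embed $C=C_M\cY$ in the total space of $F|_M$ by means of $\beta$. Then $\langle\sigma,t\rangle=0$ on $C$, and
\[
\h\{\alpha,\beta\}=\h(\{\sigma,t\}|_C)\quad\text{in }G_0(Z(\alpha,\beta)).
\]
\end{lem}

\begin{proof}
Let $I$ be the ideal of $M$. The deformation to the normal cone is $\widetilde\cY=\Spec\bigoplus_{i\in\mathbb Z}I^i\lambda^{-i}$, where $I^i=\cO_\cY$ for $i\le0$. It is flat over $\A^1$, with fibers $\cY$ at $1$ and $C$ at $0$. The section $\beta/\lambda$ is defined on all of $\widetilde\cY$. Its zero locus is $M\times\A^1$, and it restricts to $\beta$ and $t$ on these two fibers. We have $\langle\alpha,\beta/\lambda\rangle=0$ since $\lambda$ is not a zero divisor. Now apply Lemma \ref{lem:family} to $\{\alpha,\beta/\lambda\}$.
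\end{proof}

\subsection{Cosection localization}
Let $F$ be a vector bundle with a cosection $\sigma$ on a separated Deligne--Mumford stack $M$. Let $F(\sigma)\subset|F|$ be the zero locus of $\langle\sigma,t\rangle$, and let $j$ be the inclusion in $F(\sigma)$ of the total space of $F|_{Z(\sigma)}$. We recall the definition of the localized Gysin map $0^!_{F,\sigma}\colon G_0(F(\sigma))\to G_0(Z(\sigma))$ of Kiem and Li \cite[Theorem 4.1 and (4.9)]{KL}.

Let $M'$ be the blow-up of $M$ along $Z(\sigma)$, with exceptional divisor $b\colon D\to Z(\sigma)$. On $M'$ the cosection gives an exact sequence
\begin{equation}\label{eq:blowup}
0\to F'\to F\to\cO(-D)\to0 .
\end{equation}
The map $\rho\colon|F'|\to F(\sigma)$ is projective, and it is an isomorphism over $M\setminus Z(\sigma)$. For a coherent sheaf $\cG$ on $F(\sigma)$, let $\eta\colon\cG\to\rho_*\rho^*\cG$ be the adjunction map, and put
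\[
\gamma=[\ker\eta]-[\coker\eta]-\sum_{i\ge1}(-1)^i[R^i\rho_*\rho^*\cG].
\]
This is a class on the total space of $F|_{Z(\sigma)}$, and $[\cG]=\rho_*[\rho^*\cG]+j_*\gamma$. By definition,
\begin{equation}\label{eq:KL}
0^!_{F,\sigma}[\cG]=b_*\bigl(D^\vee\cdot0^!_{F'}[\rho^*\cG]\bigr)+0^!_{F|_{Z(\sigma)}}\gamma .
\end{equation}
Here $D^\vee\cdot[\cH]=[\ker s_D]-[\coker s_D]\in G_0(D)$ for a coherent sheaf $\cH$ on $M'$, where $s_D\colon\cH\to\cH(D)$ is multiplication by the canonical section.

\begin{thm}\label{thm:KL}
For every coherent sheaf $\cG$ on $F(\sigma)$ we have $0^!_{F,\sigma}[\cG]=\h(\{\sigma,t\}\ot\cG)$.
\end{thm}

\begin{proof}
Put $T=\{\sigma,t\}$. Since $\h$ is additive, $\Phi=\h(T\ot-)$ and $\Phi'=\h(\rho^*T\ot-)$ are homomorphisms $G_0(F(\sigma))\to G_0(Z(\sigma))$ and $G_0(|F'|)\to G_0(D)$. Over $Z(\sigma)$, the complex $T$ is the Koszul resolution of the zero section, graded by parity. Hence $\Phi j_*=0^!_{F|_{Z(\sigma)}}$. By \eqref{eq:KL} it suffices to prove, for every coherent sheaf $\cE$ on $|F'|$, that
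\[
\text{(a)}\quad\Phi\rho_*[\cE]=b_*\Phi'[\cE],\qquad\qquad
\text{(b)}\quad\Phi'[\cE]=D^\vee\cdot0^!_{F'}[\cE].
\]

(a) If $\cE$ is a sheaf on the total space of $F'|_D$, this says that $0^!_F$ commutes with pushforward along $b$. By d\'evissage, (a) holds for all sheaves supported over $D$. The kernel and cokernel of $\cE(-lD)\to\cE$ are such sheaves, so we may replace $\cE$ by $\cE(-lD)$ with $l\gg0$. The bundle $\cO(-D)$ is $\rho$-ample. By Serre vanishing we may thus assume that $\cE$, and the six sheaves of cycles, boundaries and cohomology of $\rho^*T\ot\cE$, have no higher direct images. Then
\[
\rho_*H_\pm(\rho^*T\ot\cE)=H_\pm(\rho_*(\rho^*T\ot\cE))=H_\pm(T\ot\rho_*\cE),
\]
and (a) follows.

(b) Let $L=\{0,t\}_{F'}\ot\cE$, so that $\h(L)=0^!_{F'}[\cE]$. The dual of \eqref{eq:blowup} makes $\cO(D)$ a subbundle of $F^\vee$. On $|F'|$ this subbundle is killed by $\iota_t$, and $\sigma$ is its canonical section. Taking exterior algebras gives an exact sequence of complexes
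\[
0\to L(D)[1]\to\rho^*T\ot\cE\to L\to0 .
\]
Its connecting maps can be computed locally. There \eqref{eq:blowup} splits, and the middle term is $[\cO\xrightarrow{s_D}\cO(D)]\ot L$. So the connecting maps are $s_D\colon H_\pm(L)\to H_\pm(L)(D)$, and the hexagon gives $\Phi'[\cE]=D^\vee\cdot([H_+(L)]-[H_-(L)])$.
\end{proof}

\section{The comparison}\label{sec:comparison}

\subsection{Setup}\label{sec:setup}
The setting is that of \cite[\S4.1]{OS}.

\medskip\noindent{\bf The model.}
Let $V_1$, $V_2$ be representations of a reductive group $G$, let $\theta$ be a character with $V_1^{ss}(\theta)=V_1^s(\theta)$, and let $w\in(\Sym^{\ge1}V_1^\vee\ot V_2^\vee)^G$. Write $w(u,p)=\langle p,f(u)\rangle$, where $f\colon V_1\to V_2^\vee$ is an equivariant polynomial map. It defines a section $s$ of a vector bundle on $[V_1^{ss}/G]$. One assumes that the critical locus of $w$ on $[(V_1^{ss}\times V_2)/G]$ is $X:=Z(s)$, and that $X$ is smooth of codimension $\dim V_2$ in $[V_1^{ss}/G]$. In particular,
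\begin{equation}\label{eq:smooth}
df\text{ is surjective at every point of }f^{-1}(0)\cap V_1^{ss}.
\end{equation}

\medskip\noindent{\bf Moduli spaces.}
Let $\fB=\mathfrak M_{g,k}(BG,d)$ be the smooth stack, locally of finite type, of $k$-pointed prestable orbi-curves of genus $g$ with a representable map to $BG$ of degree $d$. Let $\pi\colon\fC\to\fB$ be the universal curve, $\omega_\fC$ its relative dualizing sheaf, $\cP$ the universal $G$-bundle, and $\cV_i=\cP\times_GV_i$. We keep these names after base change. For a vector bundle $\cE$ on $\fC$, let $\Sec(\cE)\to\fB$ be the stack of its sections.

The stack $\QV$ of $\varepsilon$-stable quasimaps to $V_1/\!\!/G$ is open in $\Sec(\cV_1)$, and it is separated, Deligne--Mumford and of finite type \cite{CCK}. Its universal section $u$ is semistable at the generic points of each fiber. The stack $\QX=Q^\varepsilon_{g,k}(Z(s),d)$ is its closed substack $\{f(u)=0\}$, and
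\[
LGQ'=\QV\times_\fB\Sec(\cV_2\ot\omega_\fC).
\]

By stability, a product of powers of $\omega_\fC^{\log}$ and $\cP\times_G\C_\theta$ descends to a line bundle on the coarse curve which is relatively ample over the image of $\QV$. We replace $\fB$ by an open neighborhood of this image, of finite type, over which it is relatively ample.

Call a vector bundle on $\fC$ \emph{acyclic} if its $H^1$ vanishes on all geometric fibers. Its direct image is then a vector bundle whose formation commutes with base change. Quotient bundles of acyclic bundles are acyclic. If $R\pi_*\cE\cong[F_0\to F_1]$, with vector bundles in degrees $0$ and $1$, then
\[
\det R\pi_*\cE=\det F_0\ot(\det F_1)^\vee,\qquad\chi^{gen}(R\pi_*\cE)=\rk F_0-\rk F_1 .
\]
Both are independent of the presentation \cite{KM}, and $\chi^{gen}$ is a locally constant function.

\medskip\noindent{\bf Perfect obstruction theories.}
Let $\varphi\colon|\cE_0|\to|\cE_1|$ be a morphism over $\fC$ between vector bundles, not necessarily linear. Let $M$ be open in $\{u\in\Sec(\cE_0):\varphi(u)=0\}$, and put
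\[
\TT_\varphi=R\pi_*[\cE_0\xrightarrow{d\varphi(u)}\cE_1].
\]
The universal section gives a map of cotangent complexes $u^*\LL_\varphi\to\pi^*\LL_{M/\fB}$, and by adjunction a map $\TT_\varphi^\vee\to\LL_{M/\fB}$; compare \cite[\S3.1]{CJW}. Like the cotangent complex, this map is natural in $\varphi$. The canonical obstruction theory of $\QX$ is the case $f\colon|\cV_1|\to|\cV_2^\vee|$. That of $LGQ'$ is the case $\cE_0=\cV_1\oplus(\cV_2\ot\omega_\fC)$, $\cE_1=0$. At the universal section $(u,p)$ over $LGQ'$, the cosection is
\begin{equation}\label{eq:cosection}
dw_{LGQ'}\colon R^1\pi_*\cE_0\to R^1\pi_*\omega_\fC=\cO,\qquad
(\dot u,\dot p)\mapsto\langle p,df(u)\dot u\rangle+\langle\dot p,f(u)\rangle .
\end{equation}

\medskip\noindent{\bf Virtual structure sheaves.}
Suppose that the dual of a perfect obstruction theory of $M$ over $\fB$ is presented as $[F_0\to F_1]$. Its \emph{cone} is the preimage $C\subset|F_1|$ of the relative intrinsic normal cone, which is a closed substack of $[F_1/F_0]$ \cite{BF}. The virtual structure sheaf and its localization by a cosection $\sigma$ are
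\[
[\cO_M^\vir]=0^!_{F_1}[\cO_C],\qquad[\cO^\vir_{M,\sigma}]=0^!_{F_1,\sigma}[\cO_C].
\]
They do not depend on the presentation \cite[\S2.3]{Lee}, \cite[Proposition 5.2]{KL}.

For example, let $M$ be open in the zero locus of a morphism $\phi\colon|F_0|\to|F_1|$ over $\fB$. Then $\LL_\phi|_M\to\LL_{M/\fB}$ is a perfect obstruction theory with dual $[F_0\xrightarrow{d\phi}F_1]$, and its cone is $C_M|F_0|$. We call it the obstruction theory \emph{cut out by} $\phi$. The next lemma is standard.

\begin{lem}\label{lem:standard}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\cE_0$ and $\cE_1$ are acyclic, then $\TT_\varphi^\vee\to\LL_{M/\fB}$ is the obstruction theory cut out by $\pi_*\varphi\colon|\pi_*\cE_0|\to|\pi_*\cE_1|$.
\item If $R\pi_*\cE\cong[F_0\xrightarrow{\phi}F_1]$ on $\fB$, then $\Sec(\cE)$ is the zero locus of $\phi$ in $|F_0|$. In this presentation the cone of its canonical obstruction theory is its normal cone in $|F_0|$.
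\end{enumerate}
\end{lem}

\begin{proof}
(i) The evaluation maps $|\pi_*\cE_i|\times_\fB\fC\to|\cE_i|$ factor $u^*\LL_\varphi\to\pi^*\LL_{M/\fB}$ through $\pi^*(\LL_{\pi_*\varphi}|_M)$. The first factor is dual to $\pi^*\pi_*[\cE_0\to\cE_1]\to[\cE_0\to\cE_1]$, so its adjoint is an isomorphism.

(ii) Both stacks represent the functor $S\mapsto H^0(S,R\pi_*\cE|_S)$. Choose an acyclic resolution $0\to\cE\to\cE_0\to\cE_1\to0$, for instance by tensoring $\cE$ with \eqref{eq:euler} below for $\cL$ sufficiently positive. By naturality and (i), the canonical obstruction theory is cut out by $\pi_*\cE_0\to\pi_*\cE_1$. An equality of closed substacks can be checked locally on $\fB$. There the isomorphism $[\pi_*\cE_0\to\pi_*\cE_1]\cong[F_0\to F_1]$ is given by a chain map. This chain map identifies the two zero loci and the obstruction theories cut out by the two differentials.
\end{proof}

\subsection{A global model}

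\begin{constr}\label{constr}
Fix $m\ge\max(1,\deg f)$. Let $\cL$ be a high power of the line bundle chosen above, so that $\cL$ is generated by its sections on each fiber and $\cL$, $\cV_1\ot\cL$, $\cV_2^\vee\ot\cL^m$ are acyclic. Dualizing the surjection $\pi^*\pi_*\cL\to\cL$ and twisting by $\cL$ gives an exact sequence of vector bundles
\begin{equation}\label{eq:euler}
0\to\cO_\fC\xrightarrow{e}\cH\to\cT\to0,\qquad\cH=\cL\ot\pi^*(\pi_*\cL)^\vee .
\end{equation}
Let $\cR=(\Sym\cH)/(e-1)$. A local frame $e,x_1,\dots,x_N$ of $\cH$ identifies $\cR$ with the polynomial ring $\cO_\fC[x_1,\dots,x_N]$, and $\cT$ with $\bigoplus\cO_\fC\,dx_i$. The image $\cR_i$ of $\Sym^i\cH$ consists of the polynomials of degree at most $i$. Differentiation in the variables $x$, that is, the universal derivation of $\cR$ over $\cO_\fC$, gives $\cO_\fC$-linear maps
\[
\partial\colon\cR_i\to\cR_{i-1}\ot\cT .
\]
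The kernel of $\partial$ is $\cO_\fC$. Its image is a subbundle, since its matrix in the monomial frames is constant. Put
\[
\cA=\cV_1\ot\cR_1,\qquad\cB=\cV_1\ot\cT,\qquad
\cQ=\cV_2^\vee\ot\cR_m,\qquad\cS=\cV_2^\vee\ot\cR_{m-1}\ot\cT .
\]
On each fiber these are quotients of direct sums of copies of $\cV_1\ot\cL$ or $\cV_2^\vee\ot\cL^m$. So they are acyclic, as are $\partial\cQ\subset\cS$ and $\cS/\partial\cQ$. We have resolutions
\begin{equation}\label{eq:res}
0\to\cV_1\to\cA\xrightarrow{\partial}\cB\to0,\qquad
0\to\cV_2^\vee\to\cQ\xrightarrow{\partial}\partial\cQ\to0 .
\end{equation}
Let $A$, $B$, $Q$, $P^\vee$, $\widetilde P^\vee$ be the direct images of $\cA$, $\cB$, $\cQ$, $\partial\cQ$, $\cS$. Then $P^\vee$ is a subbundle of $\widetilde P^\vee$, so $\widetilde P\to P$ is surjective.

A section $a$ of $\cA$ is a $\cV_1$-valued polynomial in $x$ of degree at most one. Substituting it into $f$ and $df$ gives a section $f(a)$ of $\cQ$ and a linear map $df(a)\colon\cB\to\cS$. The chain rule says that
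\begin{equation}\label{eq:chain}
\partial f(a)=df(a)\,\partial a .
\end{equation}
Choose an open substack $U\subset|A|=\Sec(\cA)$ which meets the closed substack $\Sec(\cV_1)$ in $\QV$. From now on $a$ is the universal section over $U$. Taking direct images, we obtain on all of $U$ sections $\partial a$ of $B$ and $f(a)$ of $Q$, and a map $df(a)\colon B\to\widetilde P^\vee$, which satisfy \eqref{eq:chain}.

Over $\QV=Z(\partial a)$ the section $a=u$ is constant in $x$, so $df(u)$ commutes with $\partial$. Hence $df(u)$ maps $\cB=\partial\cA$ into $\partial\cQ$, and it is a morphism between the resolutions \eqref{eq:res}. In particular,
\begin{equation}\label{eq:lands}
\text{over $\QV$, the map $df(a)\colon B\to\widetilde P^\vee$ takes values in $P^\vee$.}
\end{equation}
Away from $\QV$ the $1$-forms in the image of $df(a)$ need not be exact. This is the reason for introducing $\widetilde P$.
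\end{constr}

\begin{lem}\label{lem:X}
The section $\beta_X=(\partial a,f(a))$ of $B\oplus Q$ cuts out $\QX$ in $U$. Over $\QX$ the map
\[
\delta=(df(u),-\partial)\colon B\oplus Q\to P^\vee
\]
is surjective. Its kernel $K$ contains $C_X:=C_{\QX}U$, and $\OX=0^!_K[\cO_{C_X}]$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:res}. On the universal curve over $\QX$, let $\cK$ be the kernel of the surjection $(df(u),-\partial)\colon\cB\oplus\cQ\to\partial\cQ$. It is an extension of $\cB$ by $\cV_2^\vee$. The inclusion
\[
[\cV_1\xrightarrow{df(u)}\cV_2^\vee]\ \subset\ [\cA\xrightarrow{(\partial,\,df(u))}\cK]
\]
has cokernel $[\cB\xrightarrow{\mathrm{id}}\cB]$, so it is a quasi-isomorphism. On a geometric fiber, the cokernel of $df(u)\colon\cV_1\to\cV_2^\vee$ has finite support by \eqref{eq:smooth}, so the first complex has $\mathbb H^2=0$. Since $\cA$ is acyclic, this says that $\cK$ is acyclic. Therefore $\delta$ is surjective, $K=\pi_*\cK$, and $\TT_f=[A\to K]$.

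The morphism $\varphi=(\partial,f)\colon|\cA|\to|\cB\oplus\cQ|$ extends $f\colon|\cV_1|\to|\cV_2^\vee|$ and has the same zero locus. By Lemma \ref{lem:standard}(i), the cone of $\TT_\varphi=[A\to B\oplus Q]$ is $C_X$. By naturality, the embedding of the intrinsic normal cone in $[(B\oplus Q)/A]$ factors through its canonical embedding in the closed substack $[K/A]$. So $C_X$ is also the cone of $\TT_f$.
\end{proof}

\begin{lem}\label{lem:LG}
Let $p$ be the tautological section on $U_P:=U\times_\fB|P|$. The section $\beta_{LG}=(\partial a,-\partial^\vee p)$ of $B\oplus Q^\vee$ cuts out $LGQ'$ in $U_P$. Put $C_{LG}=C_{LGQ'}U_P$, and let $\sigma=(df(u)^\vee p,f(u))$, a cosection of $B\oplus Q^\vee$ over $LGQ'$. Then $Z(\sigma)=\QX$ and
\[
\OLG=0^!_{B\oplus Q^\vee,\,\sigma}[\cO_{C_{LG}}].
\]
\end{lem}

\begin{proof}
By \eqref{eq:res} we have $R\pi_*\cV_1=[A\to B]$ and $R\pi_*\cV_2^\vee=[Q\to P^\vee]$. Serre duality gives
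\begin{equation}\label{eq:serre}
R\pi_*(\cV_2\ot\omega_\fC)\cong[P\xrightarrow{-\partial^\vee}Q^\vee],
\end{equation}
under which the pairing with $R\pi_*\cV_2^\vee$ becomes the sum of the evaluation pairings of $P$ and of $Q$. By Lemma \ref{lem:standard}(ii), $LGQ'=Z(\beta_{LG})$, and its cone in the presentation $[A\oplus P\to B\oplus Q^\vee]$ is $C_{LG}$.

As $df(u)$ is a morphism between the resolutions \eqref{eq:res}, the map $df(u)\colon B\to P^\vee$ induces $R^1\pi_*df(u)$. So \eqref{eq:cosection} pulls back to $\sigma$ on $B\oplus Q^\vee$. Finally, $Z(\sigma)$ is defined in $U_P$ by $\beta_X=0$ and $\delta^\vee p=0$. By Lemma \ref{lem:X} these equations are equivalent to $\beta_X=0$ and $p=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
The following identity holds in $G_0(\QX)$:
\[
\OX=(-1)^{\chi^{gen}(R\pi_*\cV_2^\vee)}\,
\det R\pi_*(\cV_2\ot\omega_\fC)^\vee|_{\QX}\ot\OLG .
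\]
\end{thm}

\begin{proof}
Let $\cY=U\times_\fB|\widetilde P|$, with tautological section again denoted by $p$. The projection $r\colon\cY\to U_P$ is smooth and surjective. On $\cY$ consider the cosections and sections
\begin{align*}
\alpha_X&=(df(a)^\vee p,\,-\partial^\vee p), & \beta_X&=(\partial a,\,f(a)) &&\text{of }B\oplus Q,\\
\alpha_{LG}&=(df(a)^\vee p,\,f(a)), & \beta_{LG}&=(\partial a,\,-\partial^\vee p) &&\text{of }B\oplus Q^\vee .
\end{align*}
In both rows the pairing is $\langle p,\,df(a)\partial a-\partial f(a)\rangle$, which vanishes by \eqref{eq:chain}. In both rows the common zero locus is $r^{-1}(\QX)$, where $\QX=Z(\sigma)$ lies in the zero section of $U_P$. Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:1}
\h\{\alpha_{LG},\beta_{LG}\}=(-1)^{\rk Q}\det Q\ot\h\{\alpha_X,\beta_X\}.
\end{equation}

We evaluate each side by Lemma \ref{lem:cone}. The sections $\beta_{LG}$ and $\beta_X$ are pulled back from $U_P$. Since $r$ is flat, the normal cones of their zero loci are the pullbacks of $C_{LG}$ and $C_X\times_\fB|P|$. By \eqref{eq:lands}, the restrictions of $\alpha_{LG}$ and $\alpha_X$ to these zero loci are the pullbacks of $\sigma$ and $\delta^\vee p$. In particular $\langle\sigma,t\rangle=0$ on $C_{LG}$, since this holds after the faithfully flat pullback by $r$. As $\h$ commutes with flat pullback, we get
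\begin{align}
\h\{\alpha_{LG},\beta_{LG}\}&=r^*\h\bigl(\{\sigma,t\}|_{C_{LG}}\bigr)=r^*\OLG,\label{eq:2}\\
\h\{\alpha_X,\beta_X\}&=r^*\h\bigl(\{\delta^\vee p,t\}|_{C_X\times_\fB|P|}\bigr)
=(-1)^{\rk P}\det P\ot r^*\OX .\label{eq:3}
\end{align}
The last equality in \eqref{eq:2} is Theorem \ref{thm:KL} together with Lemma \ref{lem:LG}. The last equality in \eqref{eq:3} is Lemma \ref{lem:cancel}, applied to the section $t$ of $K$ on $C_X$, together with Lemma \ref{lem:X}.

Now $r^{-1}(\QX)$ is the total space of the vector bundle $\ker(\widetilde P\to P)$ over $\QX$, so $r^*$ is injective on $G_0(\QX)$. Hence \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:3} give
\[
\OLG=(-1)^{\rk P+\rk Q}\det P\ot\det Q\ot\OX .
\]
By \eqref{eq:res} and \eqref{eq:serre} we have $\chi^{gen}(R\pi_*\cV_2^\vee)=\rk Q-\rk P$ and $\det R\pi_*(\cV_2\ot\omega_\fC)=\det P\ot\det Q$. This proves the theorem.
\end{proof}

\end{document}
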